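\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Cay}{\operatorname{Cay}}

\begin{document}

\title{Roundness and virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The roundness spectrum of a finitely generated group is the set of values taken by
Enflo's roundness on its Cayley graphs. Lafont and Prassidis showed that it is $\{1\}$
for free abelian groups of rank at least $2$. We prove that it is $\{1\}$ if and only
if the group is not virtually free. More precisely, the largest element of the spectrum
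is $\infty$ for finite groups, $2$ for infinite plain groups, $\log_2 3$ for all other
virtually free groups, and $1$ otherwise. The spectrum contains $1$ unless the group has
order $1$, $2$, $3$ or $5$, and it cannot accumulate anywhere except at $1$. We also show
that every closed Riemannian manifold of positive dimension has roundness $1$.
\end{abstract}
\maketitle

\section{Introduction}

Roundness is a four-point invariant of metric spaces, with values in $[1,\infty]$, which
Enflo \cite{en} used to tell $L_p$-spaces apart up to uniform homeomorphism. Lafont and
Prassidis \cite{lp} brought it into group theory. Since the roundness of a Cayley graph
depends on the generators, they considered the set $\rho(G)$ of all values obtained from
finite generating sets of $G$, the \emph{roundness spectrum}. They proved that
$\rho(\bbZ^n)=\{1\}$ for $n\ge2$, and asked whether a finitely presented group with a
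larger spectrum can contain $\bbZ^2$. Later, Horak, LaRose, Moore, Rooney and Rosenthal
\cite{hlmrr} studied the roundness of finite graphs, and Jaudon \cite{ja} computed the
generalized roundness of the standard Cayley graphs of free and free abelian groups.

Our main result decides, for every finitely generated group, whether the spectrum is
$\{1\}$.

\begin{thm*}
A finitely generated group has a Cayley graph of roundness greater than $1$ if and only
if it is virtually free.
\end{thm*}

In particular, the question above has a negative answer. We can also say exactly how
round a Cayley graph of a given group can be. Recall that a group is \emph{plain} if it
is a free product of finitely many finite groups and a free group of finite rank.

\begin{thm*}
The roundness spectrum of a finitely generated group $G$ has a largest element, namely
$$\max\rho(G)=\begin{cases}
\infty & \text{if $G$ is finite,}\\
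2 & \text{if $G$ is infinite and plain,}\\
\log_2 3 & \text{if $G$ is virtually free but not plain,}\\
1 & \text{if $G$ is not virtually free.}
\end{cases}$$
\end{thm*}

At the other end of the spectrum, it was shown in \cite{lp} that if $1\notin\rho(G)$, then
all non-trivial elements of $G$ have order $2$, $3$, $5$ or $7$. A short argument gives
the complete list.

\begin{thm*}
The roundness spectrum of a finitely generated group fails to contain $1$ if and only if
the group has order $1$, $2$, $3$ or $5$.
\end{thm*}

The upper bounds in the first two theorems make no use of the group action. They come
from a result on arbitrary connected graphs, which need not be locally finite.

\begin{thm*}
A connected graph of roundness greater than $1$ is quasi-isometric to a tree. For each
$p>1$, only finitely many elements of $[p,\infty]$ occur as the roundness of a connected
graph.
\end{thm*}

The second assertion extends the theorem of \cite{hlmrr} that no finite connected graph
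has roundness strictly between $\log_23$ and $2$. The first may be compared with the
theorem of Elder, Gardam, Piggott, Spriano and Townsend \cite{egpst}, who reach the same
conclusion for locally finite quasi-transitive graphs with unique geodesics.

The proof starts from a long thin quadrilateral, used in \cite[Theorem 4.12]{lp} for one
particular generating set of $\bbZ^2$. (We follow the numbering of the arXiv version of
\cite{lp}.) Such quadrilaterals show that roundness greater than $1$ is a smoothness
condition, as is known for Banach spaces \cite{adr}; the resulting estimate is of the kind
appearing in Lafforgue's strong bolicity \cite{la}. In a graph distances are integers, so
the small error in this estimate has to vanish, and this produces bottlenecks.

For the lower bound we construct a generating set of a virtually free group whose word
metric counts the local maxima of a height function along geodesics in a tree. Virtually
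free groups were known to have chordal Cayley graphs \cite[Theorem 5.13]{dw}, but this
is not enough here: the Cayley graph of $\bbZ$ with generators $\pm1,\pm2$ is chordal and
has roundness $1$ (Remark \ref{rem-z}).

Thin quadrilaterals also settle another question from \cite{lp}, where the following was
proved for manifolds with non-trivial fundamental group.

\begin{thm*}
Every closed connected Riemannian manifold of positive dimension has roundness $1$.
\end{thm*}

\section{Preliminaries}

A \emph{quadrilateral} $[w,x,y,z]$ in a metric space $(X,d)$ is an ordered $4$-tuple of
points, not necessarily distinct. Its diagonals are $\{w,y\}$ and $\{x,z\}$.

\begin{defn}
A real number $q\ge1$ is an \emph{exponent} of $X$ if every quadrilateral satisfies
\begin{equation}\label{eq-round}
d(w,y)^q+d(x,z)^q\le d(w,x)^q+d(x,y)^q+d(y,z)^q+d(z,w)^q.
\end{equation}
The \emph{roundness} $\rho(X)$ is the supremum of the exponents of $X$.
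\end{defn}

Graphs are simple and connected, and are regarded as metric spaces on their vertex sets.
Generating sets are finite, symmetric and do not contain the identity. For a finitely
generated group $G$ we put
$$\rho(G)=\{\rho(\Cay(G,\Sigma)):\ \Sigma\text{ a generating set of }G\}.$$

\begin{rem}\label{rem-basic}
\leavevmode
\begin{enumerate}
\item The set of exponents is closed and contains $1$. Hence $\rho(X)$ is an exponent
whenever it is finite. The set need not be an interval (see \cite{adr}), and we never
assume that it is.
\item In a complete graph \eqref{eq-round} does not depend on $q$, so the roundness is
$\infty$. Any other graph contains a path $w,x,y$ with $d(w,y)=2$, and the quadrilateral
$[w,x,y,x]$ shows that its roundness is at most $2$.
\end{enumerate}
\end{rem}

To a quadrilateral $[w,x,y,z]$ we attach the three sums
$$D=d(w,y)+d(x,z),\qquad A=d(w,x)+d(y,z),\qquad B=d(x,y)+d(z,w).$$

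\begin{defn}
A quadrilateral is \emph{exceptional} if $D>\max\{A,B\}$. We let $\kappa(X)$ be the
supremum of $D-\min\{A,B\}$ over the exceptional quadrilaterals of $X$, and put
$\kappa(X)=0$ if there are none.
\end{defn}

Thus $\kappa(X)=0$ is the usual four-point condition, which holds in subsets of trees.

\begin{lem}\label{lem-basic}
Given a quadrilateral, let $s=\frac12\max\{A,B\}$ and $t=\frac12\min\{A,B\}$.
\begin{enumerate}
\item The diagonals have lengths $D/2\pm u$ with $0\le u\le t$, and the right side of
\eqref{eq-round} is at least $2s^q+2t^q$.
\item If the quadrilateral is not exceptional, it satisfies \eqref{eq-round} for all
$q\in[1,2]$.
\item If it is exceptional, its four points are distinct.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the triangle inequality, $|d(w,y)-d(x,z)|$ is at most $A$ and at most $B$. The
second assertion follows from the convexity of $r\mapsto r^q$.

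(2) Here $D/2\le s$. Since $r\mapsto r^{q/2}$ is concave and subadditive, the left side
of \eqref{eq-round} is at most
$$(s+u)^q+(s-u)^q\le 2(s^2+u^2)^{q/2}\le 2s^q+2u^q\le 2s^q+2t^q.$$

(3) If two consecutive points coincide, then $D=A$ or $D=B$. If two opposite points
coincide, then $D\le A$.
\end{proof}

We will also use the quantity
$$\langle a,a';b,b'\rangle=d(a,b)+d(a',b')-d(a,b')-d(a',b).$$
It changes sign when $b$ and $b'$ are exchanged. It is additive in the second pair:
$$\langle a,a';b,b''\rangle=\langle a,a';b,b'\rangle+\langle a,a';b',b''\rangle,$$
and likewise in the first. For edges of a graph, its non-vanishing is the
Djokovi\'c--Winkler relation \cite{wi}.

\section{Geometric aspects of roundness}

For $q>1$, let $R(q)$ be the largest integer $m\ge0$ with $(m+1)^q-m^q\le2$. The left side
increases with $m$ and is at least $m^{q-1}$, so
$$R(q)\le 2^{1/(q-1)},\qquad\text{and}\qquad R(q)=0\ \text{ if }\ q>\log_23.$$
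The next lemma underlies all our upper bounds for graphs.

\begin{lem}\label{lem-paths}
Let $q>1$ be an exponent of a graph $\G$, and suppose that
$\langle a,a';b,b'\rangle\ne0$. Then any edge path from $a$ to $a'$ and any edge path from
$b$ to $b'$ contain vertices at distance at most $R(q)$ from each other.
\end{lem}

\begin{proof}
By additivity, $\langle a,a';b,b'\rangle$ is the sum of the corresponding quantities over
all pairs consisting of one edge from each path. So we may assume that $aa'$ and $bb'$ are
edges and, exchanging $b$ and $b'$ if necessary, that $\langle a,a';b,b'\rangle>0$. Let $m$
be the distance between the sets $\{a,a'\}$ and $\{b,b'\}$.

The numbers $d(a,b)-d(a,b')$ and $d(a',b')-d(a',b)$ lie in $\{-1,0,1\}$ and have positive
sum. Hence both are non-negative and at least one equals $1$. Applying \eqref{eq-round} to
$[a,a',b,b']$ gives
$$2\ge\bigl(d(a,b)^q-d(a,b')^q\bigr)+\bigl(d(a',b')^q-d(a',b)^q\bigr)\ge(m+1)^q-m^q.$$
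Therefore $m\le R(q)$.
\end{proof}

Manning's bottleneck criterion \cite[Theorem 4.6]{ma} says that a geodesic space is
quasi-isometric to a simplicial tree if and only if there is $\Delta>0$ such that any two
points $x,y$ have a midpoint $m$ for which every path from $x$ to $y$ passes at distance
less than $\Delta$ from $m$.

\begin{thm}\label{thm-quasitree}
A graph of roundness greater than $1$ is quasi-isometric to a tree.
\end{thm}

\begin{proof}
Let $q>1$ be an exponent. We verify the criterion, with $\Delta=R(q)+3$, in the geometric
realization of the graph. Let $m$ be the midpoint of a geodesic from $x$ to $y$. There is
nothing to prove if $d(x,y)\le2$. Otherwise $m$ lies on an edge $aa'$ contained in the
geodesic. If $x'$ and $y'$ are the first and last vertices on the geodesic, then
$\langle a,a';x',y'\rangle=\pm2$.

Take any path from $x$ to $y$, and prolong it by the segments $[x',x]$ and $[y,y']$, which
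have length less than $1$. The image of the new path contains an edge path from $x'$ to
$y'$. By Lemma \ref{lem-paths}, this edge path comes within $R(q)$ of $\{a,a'\}$. So the
original path comes within $R(q)+2$ of $m$.
\end{proof}

We turn to large values of roundness. A \emph{block graph} is a graph in which the
vertices of every cycle are pairwise adjacent; equivalently, all its blocks are complete.
Recall that for any connected graph, joining each vertex to the blocks containing it
produces a tree, which we call the \emph{block tree}. The next proposition contains the
gap theorem of \cite{hlmrr} and Howorka's characterization of block graphs \cite{ho}. We
give a proof that covers infinite graphs.

\begin{prop}\label{prop-block}
For a graph $\G$ the following are equivalent:
\begin{enumerate}
\item $\rho(\G)>\log_23$;
\item $\G$ is a block graph;
\item $\kappa(\G)=0$;
\item $\rho(\G)\ge2$.
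\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), so that $\G$ has an exponent $q$ with $R(q)=0$. Let $a,a',x_1,\dots,x_k$ be
the successive vertices of a cycle, with $k\ge2$. The path $x_1,\dots,x_k$ is disjoint
from the edge $aa'$, so Lemma \ref{lem-paths} gives
$$0=\langle a,a';x_1,x_k\rangle=d(a,x_1)+d(a',x_k)-2.$$
Hence $a$ and $x_1$ are adjacent. This shows that deleting any vertex from a cycle of
length at least $4$ leaves a cycle. Any two vertices of a cycle therefore lie on a
triangle, which proves (2).

A block graph embeds isometrically in its block tree, when the edges of the tree are
given length $1/2$. So (2) implies (3). Lemma \ref{lem-basic}(2) shows that (3) implies
(4), and (4) clearly implies (1).
\end{proof}

\begin{prop}\label{prop-kappa}
If a graph $\G$ satisfies $\kappa(\G)\le1$, then $\rho(\G)\ge\log_23$.
\end{prop}

\begin{proof}
Let $q=\log_23$. By Lemma \ref{lem-basic}, it suffices to check \eqref{eq-round} for an
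exceptional quadrilateral. Since distances are integers, it has $A=B=n$ and $D=n+1$ for
some $n$. Its points are distinct, so $n\ge2$ and both diagonals have length at least $1$.
By convexity, the left side of \eqref{eq-round} is at most $n^q+1$. Since $n^q\ge3$, the
right side is at least
$$4(n/2)^q=\tfrac43\,n^q\ge n^q+1.\qedhere$$
\end{proof}

\begin{thm}\label{thm-discrete}
For each $p>1$, only finitely many elements of $[p,\infty]$ occur as the roundness of a
graph.
\end{thm}

\begin{proof}
By Proposition \ref{prop-block} and Remark \ref{rem-basic}, the only values above
$\log_23$ are $2$ and $\infty$. So let $p\le\rho(\G)\le\log_23$, and put $k=2^{1/(p-1)}$.
Then $\rho(\G)$ is an exponent and $R(\rho(\G))\le k$.

\medskip\noindent
{\bf Claim 1}. $\kappa(\G)\le2k$.

\smallskip
Let $[w,x,y,z]$ be exceptional. Then $\langle w,x;y,z\rangle=D-B\ne0$. By Lemma
\ref{lem-paths}, there are a vertex $v$ on a geodesic from $w$ to $x$ and a vertex $v'$ on
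a geodesic from $y$ to $z$ with $d(v,v')\le k$. Hence
$$D\le\bigl(d(w,v)+k+d(v',y)\bigr)+\bigl(d(x,v)+k+d(v',z)\bigr)=A+2k.$$
In the same way $D\le B+2k$.

\medskip\noindent
{\bf Claim 2}. If a quadrilateral of $\G$ violates \eqref{eq-round} for some
$q\in[1,\log_23]$, then its six distances are less than $12k$.

\smallskip
Such a quadrilateral is exceptional. In the notation of Lemma \ref{lem-basic}, Claim 1
gives $D/2\le t+k$. The right side of \eqref{eq-round} is at least $4t^q$, and the left
side is at most
$$(t+k+u)^q+(t+k-u)^q\le(2t+k)^q+k^q.$$
If $t\ge5k$, this is at most
$$t^q\bigl(2^q(1.1)^q+(0.2)^q\bigr)\le t^q(3\cdot1.21+0.2)<4t^q,$$
which is impossible. So $t<5k$, and $A,B<D<12k$. This proves Claim 2.

\medskip
All exponents of $\G$ lie in $[1,\log_23]$. By Claim 2, the set of exponents is determined
by which $6$-tuples of integers in $[0,12k)$ are realized by quadrilaterals of $\G$. This
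leaves finitely many possibilities.
\end{proof}

The restriction $p>1$ is needed, as the odd cycles show. The roundness of cycles was
computed in \cite{hlmrr}; we need only the following.

\begin{lem}\label{lem-cycle}
The cycle $C_{2n+1}$ has roundness greater than $1$, and $\rho(C_{2n+1})\to1$ as
$n\to\infty$.
\end{lem}

\begin{proof}
There are finitely many quadrilaterals. So for the first assertion it suffices to show
that \eqref{eq-round} is strict at $q=1$ for each exceptional one. By the triangle
inequality, each diagonal is at most half the perimeter. Equality in \eqref{eq-round}
would thus force $x$ and $z$ to lie on geodesics from $w$ to $y$, with
$d(x,z)=d(x,w)+d(w,z)$. Geodesics in an odd cycle are unique, so we would also have
$d(x,z)=|d(x,w)-d(w,z)|$. This is impossible for distinct points.

For $n\ge2$, label the vertices by $\bbZ/(2n+1)$. The edges $\{0,1\}$ and $\{n+1,n+2\}$
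are at distance $n-1$, and $\langle0,1;n+1,n+2\rangle=1$. By Lemma \ref{lem-paths}, every
exponent $q>1$ satisfies $n-1\le2^{1/(q-1)}$.
\end{proof}

We close this section with the Riemannian counterpart of Lemma \ref{lem-paths}.

\begin{thm}\label{thm-riem}
Let $M$ be a complete connected Riemannian manifold without boundary, with $\rho(M)>1$.
Then any two points of $M$ are joined by a unique minimizing geodesic, and $M$ is
contractible. In particular, a closed connected Riemannian manifold of positive dimension
has roundness $1$.
\end{thm}

\begin{proof}
Let $q>1$ be an exponent, and let $\gamma,\sigma:[0,L]\to M$ be unit speed minimizing
geodesics from $a$ to $b\ne a$. For small $t>0$ put $a_t=\gamma(t)$ and $b_t=\sigma(L-t)$,
and write $d(a_t,b_t)=L-2t+e(t)$, so that $e(t)\ge0$. Convexity and \eqref{eq-round} for
$[a,a_t,b,b_t]$ give
$$2\bigl(L-t+e(t)/2\bigr)^q\le L^q+\bigl(L-2t+e(t)\bigr)^q\le2(L-t)^q+2t^q.$$
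Hence $q(L-t)^{q-1}e(t)\le2t^q$, and $e(t)=o(t)$.

Let $c_t$ be a unit speed minimizing geodesic from $a_t$ to $b_t$. Along some sequence
$t\to0$, the $c_t$ converge in $C^1$ to a minimizing geodesic $c$ from $a$ to $b$. Let
$\theta\in[0,\pi]$ be the angle between $\gamma'(0)$ and $c'(0)$. The exponential map at
$a_t$ is $(1+o(1))$-Lipschitz on the closed ball of radius $t$, and it sends
$-t\gamma'(t)$ to $a$ and $tc_t'(0)$ to $c_t(t)$. Thus
$d(a,c_t(t))\le2t\cos(\theta/2)+o(t)$, and
$$L\le d(a,c_t(t))+d(c_t(t),b_t)+d(b_t,b)\le L-2t\bigl(1-\cos(\theta/2)\bigr)+o(t).$$
So $\theta=0$ and $c=\gamma$. The same argument at $b$ gives $c=\sigma$.

A proper geodesic space with unique geodesics is contractible
\cite[Proposition 3.12]{lp}. A closed manifold of positive dimension is not, since its
mod $2$ fundamental class is non-zero.
\end{proof}

\section{Roundness Properties of Groups}

We use two classical facts about a finitely generated group $G$. First, $G$ is virtually
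free if and only if its Cayley graphs are quasi-isometric to trees; this rests on work of
Stallings and Dunwoody, see \cite[Theorem 4.7]{an}. Second, if $G$ is virtually free, then
it is the fundamental group of a finite graph of finite groups \cite{kps}. It therefore
acts on a locally finite tree with finite stabilizers and finitely many orbits of vertices
and edges \cite{se}.

The first fact and Theorem \ref{thm-quasitree} give half of the main result.

\begin{thm}\label{thm-necessary}
If a finitely generated group $G$ is not virtually free, then $\rho(G)=\{1\}$.
\end{thm}

Subgroups of virtually free groups are virtually free, and $\bbZ^2$ is not. So we obtain:

\begin{cor}
If a finitely generated group $G$ contains $\bbZ^2$, then $\rho(G)=\{1\}$.
\end{cor}

Here is the other half.

\begin{thm}\label{thm-sufficient}
Every finitely generated virtually free group $G$ has a generating set $\Sigma$ with
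$\kappa(\Cay(G,\Sigma))\le1$. In particular, $\rho(\Cay(G,\Sigma))\ge\log_23$.
\end{thm}

\begin{proof}
Take an action of $G$ on a tree as above, and fix a vertex $o$. Subdivide every edge once.
Then, for each $g\in G$, add a new vertex, also called $g$, and join it by an edge to
$g\cdot o$. The result is a locally finite tree $T$ on which $G$ acts with finitely many
orbits. It contains $G$ as a set of leaves, permuted by left multiplication, and any two
of these leaves are at even distance.

Define the \emph{height} of a vertex $v$ of $T$ by $h(v)=d_T(v,G)$. This function is
$G$-invariant, hence bounded. Since $h(v)$ has the parity of $d_T(v,1)$, heights of
adjacent vertices differ by exactly $1$. From every vertex there is a strictly descending
path to $G$.

An interior vertex of a geodesic in $T$ is a \emph{peak} if its two neighbors on the
geodesic are lower than it, and a \emph{valley} if they are higher. By considering a
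highest vertex, we see that
\begin{equation}\label{eq-peak}
\text{a geodesic whose first step goes up and whose last step goes down has a peak.}
\end{equation}
For $g,g'\in G$, let $P(g,g')$ be the number of peaks of the geodesic $[g,g']$. The
function $P$ is symmetric and left invariant. By \eqref{eq-peak}, it is positive when
$g\ne g'$. Put
$$\Sigma=\{g\in G:\ P(1,g)=1\}.$$
This set is symmetric and does not contain $1$. If $g\in\Sigma$, then $[1,g]$ has no
valley, by \eqref{eq-peak}, so its length is at most $2\max h$. Hence $\Sigma$ is finite.

For $g\in G$ and a vertex $m\notin G$, let $n(g,m)$ be the number of peaks of $[g,m]$. Put
$\varepsilon(g,m)=1$ if the step of $[g,m]$ arriving at $m$ goes up, and
$\varepsilon(g,m)=0$ otherwise. By \eqref{eq-peak}, $\varepsilon(g,m)=0$ implies
$n(g,m)\ge1$. If $[g,m]$ and $[g',m]$ meet only in $m$, then
\begin{equation}\label{eq-count}
P(g,g')=n(g,m)+n(g',m)+\varepsilon(g,m)\,\varepsilon(g',m).
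\end{equation}

\medskip\noindent
{\bf Claim 1}. $\Sigma$ generates $G$, and its word metric is $P$.

\smallskip
Let $g_1,g_2,g_3\in G$ be distinct. They are leaves, so their median $m$ is not in $G$.
Write $n_i=n(g_i,m)$ and $\varepsilon_i=\varepsilon(g_i,m)$. By \eqref{eq-count},
\begin{equation}\label{eq-triangle}
P(g_1,g_3)+P(g_3,g_2)-P(g_1,g_2)
=2n_3+\varepsilon_3(\varepsilon_1+\varepsilon_2)-\varepsilon_1\varepsilon_2.
\end{equation}
This is non-negative, because $\varepsilon_3=1$ or $n_3\ge1$. So $P$ is a metric, and any
word in $\Sigma$ representing $g^{-1}g'$ has length at least $P(g,g')$.

Now suppose that $P(g_1,g_2)\ge2$. Between two peaks of $[g_1,g_2]$ there is a valley $m$.
Follow a strictly descending path from $m$ to some $g_3\in G$. It leaves $m$ by an edge
not on $[g_1,g_2]$, so $g_1,g_2,g_3$ are distinct and $m$ is their median. Here
$\varepsilon_1=\varepsilon_2=0$ and $n_3=0$, so \eqref{eq-triangle} vanishes. Thus
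$P(g_1,g_2)=P(g_1,g_3)+P(g_3,g_2)$, with both terms positive. By induction,
$g_1^{-1}g_2$ is a product of $P(g_1,g_2)$ elements of $\Sigma$. This proves Claim 1.

\medskip\noindent
{\bf Claim 2}. Let $g_1,\dots,g_4\in G$ be distinct. If one of the sums
$$P(g_1,g_2)+P(g_3,g_4),\quad P(g_1,g_3)+P(g_2,g_4),\quad P(g_1,g_4)+P(g_2,g_3)$$
is strictly larger than the other two, then it exceeds each of them by exactly $1$.

\smallskip
The subtree spanned by the four leaves has one or two branch points.

\smallskip\noindent
\underline{Case 1}. There is one branch point $m$. Write $\varepsilon_i=\varepsilon(g_i,m)$
and $N=\sum_i n(g_i,m)$. By \eqref{eq-count}, the three sums are
$$N+\varepsilon_1\varepsilon_2+\varepsilon_3\varepsilon_4,\qquad
N+\varepsilon_1\varepsilon_3+\varepsilon_2\varepsilon_4,\qquad
N+\varepsilon_1\varepsilon_4+\varepsilon_2\varepsilon_3.$$
If exactly two of the $\varepsilon_i$ equal $1$, these are $N+1,N,N$ in some order.
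Otherwise all three are equal.

\smallskip\noindent
\underline{Case 2}. There are two branch points $m\ne m'$. Relabel so that $g_1,g_2$ are
attached at $m$ and $g_3,g_4$ at $m'$. Let $n_i$ and $\varepsilon_i$ be taken with respect
to $m$ for $i=1,2$, and with respect to $m'$ for $i=3,4$. Put $N=\sum_in_i$, and let $b$ be
the number of peaks of $[m,m']$. Let $\eta=1$ if the neighbor of $m$ on $[m,m']$ is lower
than $m$, and $\eta=0$ otherwise. Define $\eta'$ in the same way at $m'$. For
$i\in\{1,2\}$ and $j\in\{3,4\}$ we have
$$P(g_i,g_j)=n_i+n_j+b+\varepsilon_i\eta+\varepsilon_j\eta'.$$
So the second and third sums are both equal to
$$C=N+2b+(\varepsilon_1+\varepsilon_2)\eta+(\varepsilon_3+\varepsilon_4)\eta'.$$
The first sum is $C'=N+\varepsilon_1\varepsilon_2+\varepsilon_3\varepsilon_4$, and it
suffices to show that $C'\le C+1$. If $\eta=\eta'=0$, then $b\ge1$ by \eqref{eq-peak}, and
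$C'\le N+2\le C$. If $\eta=1$, then
$\varepsilon_1\varepsilon_2\le(\varepsilon_1+\varepsilon_2)\eta$ and
$\varepsilon_3\varepsilon_4\le1$, so $C'\le C+1$. The case $\eta'=1$ is symmetric. This
proves Claim 2.

\medskip
The two claims and Lemma \ref{lem-basic}(3) give $\kappa(\Cay(G,\Sigma))\le1$. The last
assertion follows from Proposition \ref{prop-kappa}.
\end{proof}

\begin{rem}
The condition in Claim 2 is the four-point description of \emph{Ptolemaic} graphs, see
Bandelt and Mulder \cite{bm}. So every finitely generated virtually free group has a
Ptolemaic Cayley graph. Finite Ptolemaic graphs were represented by oriented trees by
Uehara and Uno \cite{uu}, and the construction above may be seen as an equivariant
relative of that representation. The proof uses neither result.
\end{rem}

The following is a standard application of Bass--Serre theory.

\begin{lem}\label{lem-plain}
A finitely generated group is plain if and only if one of its Cayley graphs is a block
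graph.
\end{lem}

\begin{proof}
Let $G=H_1*\dots*H_k*F$ with each $H_i$ finite and $F$ free. Generate $G$ by the
non-trivial elements of the $H_i$, together with a basis of $F$ and its inverses. By the
normal form theorem, every cycle of the Cayley graph lies in a coset of some $H_i$. These
cosets span complete subgraphs.

Conversely, suppose that $\Cay(G,\Sigma)$ is a block graph. Its blocks are complete, hence
finite, and each vertex lies in finitely many of them. Since $G$ acts freely and
transitively on the vertices, it acts on the block tree without inversions, with trivial
edge stabilizers, finite vertex stabilizers and finite quotient. By the structure theorem
for groups acting on trees \cite[I.5.4]{se}, $G$ is plain.
\end{proof}

\begin{thm}\label{thm-max}
Let $G$ be a finitely generated group. Then $\rho(G)$ has a largest element. It is $\infty$
if $G$ is finite, $2$ if $G$ is infinite and plain, $\log_23$ if $G$ is virtually free but
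not plain, and $1$ otherwise. Moreover, $\rho(G)\cap[p,\infty]$ is finite for every $p>1$.
\end{thm}

\begin{proof}
A finite group has a complete Cayley graph. An infinite group has none, so its spectrum
lies in $[1,2]$ by Remark \ref{rem-basic}. If $G$ is infinite and plain, the value $2$ is
attained, by Lemma \ref{lem-plain} and Proposition \ref{prop-block}. If $G$ is not plain,
the same two results give $\rho(G)\subseteq[1,\log_23]$. When $G$ is also virtually free,
Theorem \ref{thm-sufficient} shows that $\log_23$ is attained. The remaining case is
Theorem \ref{thm-necessary}, and the last assertion follows from Theorem
\ref{thm-discrete}.
\end{proof}

For example, the maximum is $2$ for $PSL_2(\bbZ)$, it is $\log_23$ for $SL_2(\bbZ)$, and it
is $1$ for $SL_3(\bbZ)$ and for every one-ended hyperbolic group.

We now determine when $1$ belongs to the spectrum. As in \cite[Proposition 4.9]{lp}, the
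method is to modify a generating set so as to create an induced $4$-cycle.

\begin{thm}\label{thm-min}
Let $G$ be a finitely generated group. Then $1\notin\rho(G)$ if and only if $G$ has order
$1$, $2$, $3$ or $5$.
\end{thm}

\begin{proof}
The Cayley graphs of groups of order $1$, $2$, $3$ or $5$ are complete graphs and $C_5$.
These have roundness greater than $1$, by Remark \ref{rem-basic} and Lemma \ref{lem-cycle}.

In every other group we can find $g\ne1$ and $x$ such that the set
$$W=\{x,\ g^{-1}x,\ g^{-1}xg,\ xg\}$$
is disjoint from $\{1,g,g^{-1}\}$. If $G$ has a proper non-trivial cyclic subgroup
$\langle g\rangle$, take any $x\notin\langle g\rangle$; then $W$ is disjoint from
$\langle g\rangle$. Otherwise $G=\langle g\rangle$ has prime order at least $7$, and we
take $x=g^3$, so that $W=\{g^2,g^3,g^4\}$.

Given a generating set $\Sigma_0$, put
$\Sigma=(\Sigma_0\cup W\cup W^{-1})\setminus\{g,g^{-1}\}$. This still generates $G$,
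because $g=x^{-1}(xg)$. In $\Cay(G,\Sigma)$, the quadrilateral $[1,x,g,xg]$ has four sides
of length $1$ and two diagonals of length $2$. So \eqref{eq-round} reads $2^{q+1}\le4$, and
the roundness is $1$.
\end{proof}

\begin{rem}\label{rem-z}
Lemma \ref{lem-paths} also shows that $\Sigma=\{\pm1\}$ is the only generating set of
$\bbZ$ with roundness greater than $1$, so that $\rho(\bbZ)=\{1,2\}$. Indeed, suppose that
$\Sigma$ gives roundness greater than $1$, and let $k=\max\Sigma$ and $f(n)=d(0,n)$. A fixed
path from $0$ to $1$ is far from its translate by $n$ when $n$ is large. For such $n$,
$$0=\langle0,1;n,n+1\rangle=2f(n)-f(n+1)-f(n-1).$$
So $f(n+1)-f(n)$ is eventually a constant integer. Since $f(jk)=j$ for all $j\ge0$, this
integer is $1/k$, and $k=1$.
\end{rem}

\section{Open Problems}

Theorems \ref{thm-max} and \ref{thm-min} determine the spectrum of every finitely
generated group that is not virtually free, and its part above $\log_23$ for every
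infinite one. For a virtually free group we have not determined the values strictly
between $1$ and $\log_23$. They form either a finite set or a sequence decreasing to $1$.
By Lemma \ref{lem-cycle}, the spectra of the finite cyclic groups, taken together,
accumulate at $1$.

\begin{que*}
Is the roundness spectrum of each finitely generated group finite? Is this so for the free
group of rank $2$?
\end{que*}

Berg and Nikolaev \cite{bn} proved that geodesic spaces of roundness $2$ are CAT(0), and
hence contractible. Theorem \ref{thm-riem} gives contractibility for any roundness greater
than $1$, but its proof uses the smooth structure.

\begin{que*}
Is every proper geodesic space of roundness greater than $1$ contractible?
\end{que*}

\begin{thebibliography}{99}

\bibitem{adr} A. Amini-Harandi, I. Doust and G. Robertson, \emph{Roundness properties of
Banach spaces}, arXiv:2105.13739.

\bibitem{an} Y. Antol\'{\i}n, \emph{On Cayley graphs of virtually free groups}, Groups
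Complex. Cryptol. \textbf{3} (2011), 301--327.

\bibitem{bm} H.-J. Bandelt and H. M. Mulder, \emph{Distance-hereditary graphs}, J. Combin.
Theory Ser. B \textbf{41} (1986), 182--208.

\bibitem{bn} I. D. Berg and I. G. Nikolaev, \emph{Quasilinearization and curvature of
Aleksandrov spaces}, Geom. Dedicata \textbf{133} (2008), 195--218.

\bibitem{dw} V. Diekert and A. Wei\ss, \emph{Context-free groups and Bass--Serre theory},
arXiv:1307.8297.

\bibitem{egpst} M. Elder, G. Gardam, A. Piggott, D. Spriano and K. Townsend, \emph{Graphs
and groups with unique geodesics}, arXiv:2311.03730.

\bibitem{en} P. Enflo, \emph{On the nonexistence of uniform homeomorphisms between
$L_p$-spaces}, Ark. Mat. \textbf{8} (1969), 103--105.

\bibitem{hlmrr} M. Horak, E. LaRose, J. Moore, M. Rooney and H. Rosenthal, \emph{Roundness
properties of graphs}, Involve \textbf{3} (2010), 67--91.

\bibitem{ho} E. Howorka, \emph{On metric properties of certain clique graphs}, J. Combin.
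Theory Ser. B \textbf{27} (1979), 67--74.

\bibitem{ja} G. Jaudon, \emph{Some remarks on generalized roundness}, arXiv:0704.3371.

\bibitem{kps} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic
extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem{la} V. Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach et
conjecture de Baum--Connes}, Invent. Math. \textbf{149} (2002), 1--95.

\bibitem{lp} J.-F. Lafont and S. Prassidis, \emph{Roundness properties of groups}, Geom.
Dedicata \textbf{117} (2006), 137--160; arXiv:math/0412219.

\bibitem{ma} J. F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9}
(2005), 1147--1185.

\bibitem{se} J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem{uu} R. Uehara and Y. Uno, \emph{Laminar structure of ptolemaic graphs with
applications}, Discrete Appl. Math. \textbf{157} (2009), 1533--1543.

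\bibitem{wi} P. M. Winkler, \emph{Isometric embedding in products of complete graphs},
Discrete Appl. Math. \textbf{7} (1984), 221--225.

\end{thebibliography}

\end{document}
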